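# Extinction of the critical long range contact process in a static random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the contact process on $\mathbb Z^d$ with random recovery and infection rates which are sampled once and then frozen. The interaction between vertices at distance $r$ is of order $r^{-d-\alpha}$, and the contact process on long range percolation is included. For $0<\alpha<\max\{1,d/2\}$ and disorder of any strength, we show that the survival probability is continuous in the infection rate. In particular, the critical process dies out. For $\alpha<d/2$ we also prove that the critical process infects at least $n$ vertices with probability at most $Cn^{-(1/2-\alpha/d)}$. Larger exponents and nearest neighbor interactions are not covered.

## 1 Introduction

By a theorem of Bezuidenhout and Grimmett [4], the contact process on $\mathbb Z^d$ dies out at its critical infection rate. It is a long-standing question whether this remains true when the rates are random and constant in time, see Section 3.1. We answer it for processes whose infections travel over long distances with sufficiently heavy tails.

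Fix $d\ge1$ and $\alpha>0$. We write $\|\cdot\|$ for the maximum norm and $\mathcal E$ for the set of all unordered pairs of distinct vertices of $\mathbb Z^d$, which we call edges. For $e=\{x,y\}$ we set $\|e\|:=\|x-y\|$ and $J_e:=\|e\|^{-d-\alpha}$.

The *environment* is a family of independent random variables $(\delta_x)_{x\in\mathbb Z^d}$ and $(\omega_e)_{e\in\mathcal E}$ with a translation invariant law, where $\delta_x\in(0,\infty)$ and $\omega_e\in[0,\infty)$. Given the environment and an *infection rate* $\lambda>0$, the process $(\xi_t)_{t\ge0}$ has the transitions

$$
A\to A\cup\{x\}\ \text{ at rate }\ \lambda\sum_{y\in A}\omega_{\{x,y\}},\qquad A\to A\setminus\{x\}\ \text{ at rate }\ \delta_x .
$$

We make no further assumption on the law of $\delta_0$. For the edges we fix constants $0<a_-\le a_+<\infty$ and assume one of the following.

- **(K)** Almost surely $a_-J_e\le\omega_e\le a_+J_e$ for all $e$.
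- **(P)** The $\omega_e$ take values in $\{0,1\}$, and $p_e:=\mathbb P(\omega_e=1)$ satisfies $a_-J_e\le p_e\le a_+J_e$ for all $e$.

Under (K) we have a contact process with a power law infection kernel and quenched disorder. Under (P) the process lives on a long range percolation graph.

Unless stated otherwise, $\xi_0=\{0\}$. We denote by $\mathbb P=\mathbb P_\lambda$ the joint law of the environment and the process, and by $\mathcal R:=\bigcup_{t\ge0}\xi_t$ the set of all vertices that are ever infected. The *survival probability* and the *critical infection rate* are

$$
\theta(\lambda):=\mathbb P_\lambda(\xi_t\neq\emptyset\ \ \forall t\ge0),\qquad \lambda_c:=\inf\{\lambda>0:\theta(\lambda)>0\}.
$$

**Remark 1.1.** Assume (K). If $\delta_0$ is bounded away from zero, then $\lambda_c>0$ by comparison with a branching process. If $d\ge2$, then $\lambda_c<\infty$, because for large $M$ the vertices with $\delta_x\le M$ contain an infinite nearest neighbor path. For $d=1$ and $\alpha<1$ see Remark 6.4. We do not discuss when $0<\lambda_c<\infty$ under (P).

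## 2 Main results

Our first result rules out a jump of the survival probability, at the critical rate and everywhere else.

**Theorem 2.1.** *Assume (K) or (P), and let $0<\alpha<\max\{1,d/2\}$. Then $\theta$ is continuous on $(0,\infty)$. In particular, if $0<\lambda_c<\infty$, then $\theta(\lambda_c)=0$.*

For $d=1$ this covers the decay exponents $1<d+\alpha<2$, and for $d\ge2$ it covers $d<d+\alpha<3d/2$. Since $a_-$ may be arbitrarily small, the long edges may be an arbitrarily weak perturbation of a nearest neighbor model. The theorem has the following quenched consequence.

**Corollary 2.2.** *In the setting of Theorem 2.1 let $\lambda=\lambda_c\in(0,\infty)$. For almost every environment, the process started from any finite set dies out almost surely, and the process started from $\mathbb Z^d$ converges in law to the empty configuration.*

For $\alpha<d/2$ we can quantify the extinction. The exponent does not depend on the disorder.

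**Theorem 2.3.** *Assume (K) or (P), $0<\alpha<d/2$ and $0<\lambda_c<\infty$. Set $\kappa:=\frac12-\frac\alpha d$. There is a constant $C$ such that*

$$
\mathbb P_{\lambda_c}(|\mathcal R|\ge n)\le Cn^{-\kappa}\qquad\text{for all } n\ge1 .
$$

*Under (K) we also have, for all $t\ge1$ and all $\lambda>\lambda_c$,*

$$
\mathbb P_{\lambda_c}(\xi_t\ne\emptyset)\le Ct^{-\kappa}\qquad\text{and}\qquad\theta(\lambda)\le C(\lambda-\lambda_c)^{2\kappa}.
$$

### 2.1 Outline

Section 3 reviews earlier work, explains the approach and lists two open problems. In Section 4 we construct the process and assign a weight to an infection cluster, which measures its ability to infect distant vertices. Section 5 contains a criterion for survival when $\alpha<d/2$. We prove Theorem 2.1 and Corollary 2.2 in Section 6, where the one-dimensional case gets a separate argument. Theorem 2.3 is proved in Section 7.

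## 3 Discussion

### 3.1 Related literature

The contact process goes back to Harris [11]. Its study in a static random environment began with Bramson, Durrett and Schonmann [5] and Liggett [18]. Conditions for survival and extinction were given by Andjel [1], Klein [16] and Newman and Volchan [20]. Garet and Marchand [10] proved a shape theorem for uniformly supercritical rates. None of these results concerns the critical process.

The block construction of [4] has been extended in two directions. Remenik [21] and Steif and Warfheimer [22] treated environments which are refreshed in time. Yao and Chen [24] treated static environments on a half space, where each step of the construction can be made in an unexplored region. We know of no earlier proof of extinction at criticality for a static i.i.d. environment on all of $\mathbb Z^d$.

For long range contact processes without disorder, Bethuelsen and Namugera [3] studied truncation and continuity. The contact process on long range percolation was considered by Can [6] and by Jahnel, Lüchtrath and Mönch [14], who proved the existence of a subcritical phase in one dimension for faster decay than ours. Juhász, Kovács and Iglói [15] investigated the disordered long range contact process by renormalization heuristics and simulations. They predict that the critical survival probability decays like a power of time. Theorem 2.3 gives an upper bound of this form for $\alpha<d/2$.

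The closest results in spirit concern independent long range percolation. For $\alpha<d$, Berger [2] showed that there is no infinite cluster at criticality, and Hutchcroft [12] obtained power law bounds. The recent proofs for nearest neighbor percolation, see [17, 23] and the references there, also use independent, unoriented edges. Our space-time model is oriented, and its dependence in time does not decay.

We use several known ideas. Lemma 6.1 adapts the observation of [4] that a cluster with few opportunities to spread has a fair chance of dying. Proposition 6.3 is a variant of the renormalization of Newman and Schulman [19]. The relative entropy estimate in Section 7 follows Dewan and Muirhead [7] and Hutchcroft [13]. Playing such a fluctuation bound against the abundance of long edges is the strategy of [12].

### 3.2 Discussion and open problems

The argument of [4] finds a fully infected box somewhere on the boundary of a large region and restarts the process there. In a static environment the position of this box depends on the environment, which need not look typical around it.

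We restart the process at the endpoints of long edges instead. A transmission over a distance of order $L$ lands at an almost uniform position among $L^d$ candidates. A cluster of size $n$ makes about $nL^{-\alpha}$ such transmissions. Two independent clusters of size $n$, shifted randomly on scale $L$, share a vertex with probability at most of order $n^2L^{-d}$. If

$$
L^{\alpha}\ll n\ll L^{d/2},
$$

then there are many restarts, and each of them explores a part of the environment that has not been seen before. Such scales exist precisely when $\alpha<d/2$. For $\alpha<1$ there is another way to keep the clusters apart, since a cluster of size much larger than $L^\alpha$ can then be confined to a box of side $L$. Neither argument reaches further.

**Open problem 1.** Let $d\ge2$. Does the critical process die out for $\alpha\ge d/2$, or for nearest neighbor interactions?

As $\alpha/d\to0$, the exponents $\kappa$ and $2\kappa$ in the first and last bound of Theorem 2.3 approach the mean field values $1/2$ and $1$. We do not expect them to be optimal. Heuristically, $\alpha<d/2$ is also the range in which the Harris criterion [9] predicts weak disorder to be irrelevant.

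**Open problem 2.** Assume (K) and $\alpha<d/2$. Is $\mathbb P_{\lambda_c}(|\mathcal R|\ge n)$ of order $n^{-1/2}$ when the disorder is weak?

## 4 Construction of the process via a graphical representation

Given the environment, attach to each vertex $x$ a Poisson process of *recoveries* on $\mathbb R$ with rate $\delta_x$. Attach to each edge $e$ a Poisson process on $\mathbb R\times(0,\infty)$ with intensity $\omega_e\,dt\,du$. The *transmissions* $\mathcal T_e$ are the times $t$ of those points whose label $u$ is at most $\lambda$.

An *infection path* moves forward in time, does not pass recoveries, and crosses finitely many edges, each at one of its transmissions. The set $\xi_t$ consists of the vertices $x$ for which an infection path leads from $(0,0)$ to $(x,t)$. This couples all values of $\lambda$ monotonically.

We also need a version in which the long edges are weakened. Let $\varepsilon\in(0,1]$.

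- Under (K), obtain $\mathcal T_e^\varepsilon$ from $\mathcal T_e$ by deleting each transmission independently with probability $\varepsilon$.
- Under (P), toss one coin for the edge $e$ and delete all of $\mathcal T_e$ with probability $\varepsilon$.

For an integer $L\ge1$, the *$(L,\varepsilon)$-system* uses $\mathcal T_e$ if $\|e\|\le L$ and $\mathcal T^\varepsilon_e$ if $\|e\|>L$. In particular, the $(L,1)$-system has no edges longer than $L$. The original process is the *full system*.

By the *marks* of a vertex or an edge we mean all random variables attached to it, including its part of the environment. Under $\mathbb P$ the marks of different vertices and edges are independent, and their joint law is invariant under shifts of space and time.

Constants may depend on $d$, $\alpha$, $a_\pm$, the law of $\delta_0$ and a compact subinterval of $(0,\infty)$ containing $\lambda$. They never depend on $L$, $\varepsilon$ or $n$.

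### 4.1 The weight of an infection cluster

We write $|I|$ for the Lebesgue measure of a set of times $I$, and put

$$
\phi(t):=t\ \text{ under (K)},\qquad \phi(t):=t\wedge1\ \text{ under (P)}.
$$

In both cases $\phi$ is increasing and subadditive.

**Lemma 4.1.** *There are constants $c_1>0$, $C$ and $L_0$ such that for all edges $e$, all $\varepsilon\in(0,1]$ and all bounded Borel sets $I$,*

$$
\mathbb P(\mathcal T_e\cap I=\emptyset\mid\mathcal T^\varepsilon_e\cap I=\emptyset)\le\exp\big(-c_1\varepsilon J_e\,\phi(|I|)\big),\tag{4.1}
$$

$$
\mathbb P(\mathcal T_e\cap I=\emptyset)\ge\exp\big(-CJ_e\,\phi(|I|)\big)\qquad\text{if }\|e\|>L_0 .\tag{4.2}
$$

*Proof.* Let $t=|I|$. Under (K) we have $\mathbb P(\mathcal T_e\cap I=\emptyset)=\mathbb E[e^{-\lambda\omega_et}]$. This is at least $e^{-\lambda a_+J_et}$ and at most $e^{-\lambda\varepsilon a_-J_et}\,\mathbb E[e^{-\lambda(1-\varepsilon)\omega_et}]$. Both claims follow.

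Under (P) let $q:=1-e^{-\lambda t}$, so that $(1-e^{-\lambda})\phi(t)\le q\le(1\vee\lambda)\phi(t)$. The left side of (4.1) equals

$$
\frac{1-p_eq}{1-(1-\varepsilon)p_eq}\le1-\varepsilon p_eq .
$$

Choose $L_0$ such that $p_e\le1/2$ for $\|e\|>L_0$. For these edges $1-p_eq\ge e^{-2p_eq}$, which gives (4.2). ∎

**Lemma 4.2.** *For every $t$, almost surely only finitely many vertices are infected up to time $t$. Moreover, $\theta$ is right continuous.*

*Proof.* Suppose that $y$ is infected by time $t$. Erasing the loops of an infection path gives a self-avoiding path from $0$ to $y$ whose edges carry transmissions at increasing times in $[0,t]$. Distinct edges are independent. Hence the expected number of such paths with $k$ edges is at most $(\lambda St)^k/k!$, where $S:=\sum_{y\neq0}\mathbb E[\omega_{\{0,y\}}]<\infty$. Summing over $k$ proves the first claim.

Apply this at rate $\lambda+1$. Only finitely many transmissions in $[0,t]$ touch the infected vertices, and almost surely none has label $\lambda$. Hence $\xi_t$ is almost surely constant as a function of the infection rate near $\lambda$, so $\mathbb P_\lambda(\xi_t\ne\emptyset)$ is continuous in $\lambda$. The non-decreasing function $\theta$ is the infimum over $t$ of these functions, and is therefore right continuous. ∎

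In any of our systems, let $I_x$ be the set of times at which $x$ is infected. We call $(I_x)_x$ the *cluster* and define its *weight* as

$$
\sum_{x}\phi(|I_x|).
$$

We denote the weight by $W$ in the full system and by $W^{L,\varepsilon}$ in the $(L,\varepsilon)$-system. Clearly $W^{L,\varepsilon}\le W$.

### 4.2 Stopped clusters

By Lemma 4.2 the weight accumulated up to time $t$ is continuous in $t$. For $n\ge1$, the *$n$-stopped cluster* is the cluster up to the first time at which this weight equals $n$. If there is such a time, we call the stopped cluster *successful*. Otherwise it is the whole cluster. Its *range* $R$ is the set of vertices it infects.

**Lemma 4.3.** *Consider the full system or an $(L,\varepsilon)$-system, and let $W'$ be its weight. For $z\ne0$ let $N_z$ be the number of vertices $y$ in the range $R$ of the $n$-stopped cluster whose first infection comes from $y-z$. Then*

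$$
\mathbb E[N_z]\le C\|z\|^{-d-\alpha}\,\mathbb E[W'\wedge n]\qquad\text{and}\qquad\mathbb E|R|\le C_1\,\mathbb E[W'\wedge n].
$$

*Proof.* Fix $x$, and let $y=x+z$ and $e=\{x,y\}$. Run the $n$-stopped cluster without the edge $e$. Let $I$ be the set of times at which $x$ is infected in this cluster and $y$ has not yet been infected. The set $I$ is independent of the marks of $e$.

The clusters with and without $e$ agree until $y$ is first infected. Hence the event $F_x$ that $y\in R$ and $y$ is first infected from $x$ coincides almost surely with the event that $e$ has a transmission in $I$. Let $\rho$ be the measure of the part of $I$ before the first such transmission, with $\rho=|I|$ if there is none. In the true stopped cluster, $x$ is infected for a time at least $\rho$.

Under (K), condition on $I$ and on the transmission rate $g\le\lambda a_+J_e$ of $e$. Then $\rho$ is the minimum of $|I|$ and an exponential variable with rate $g$. So the conditional probability of $F_x$ is $g$ times the conditional mean of $\rho$.

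Under (P) we have $\mathbb P(F_x\mid I)\le(1\vee\lambda)p_e\,\phi(|I|)$. We also have $\mathbb E[\phi(\rho)\mid I]\ge e^{-\lambda}\phi(|I|)$, since with probability at least $e^{-\lambda}$ the first unit of $I$ carries no transmission.

In both cases $\mathbb P(F_x)\le CJ_e\,\mathbb E[\phi(\rho)]$. The stopped cluster has weight $W'\wedge n$, so summing over $x$ gives the first bound. Summing over $z$ gives $\mathbb E|R|\le1+C\,\mathbb E[W'\wedge n]$. The origin is infected until its first recovery, so $\mathbb E[W'\wedge n]$ is bounded below by a positive constant. This gives the second bound. ∎

**Lemma 4.4.** *In each of these systems, almost surely the process survives if and only if its weight is infinite.*

*Proof.* If the process dies out, its weight is finite by Lemma 4.2. If the weight is less than some integer $n$, the $n$-stopped cluster is the whole cluster, and its range is finite by Lemma 4.3. A process that stays in a finite set dies out. Indeed, almost surely there is a time interval in which all vertices of this set recover and no edge between them transmits. ∎

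In particular, up to null sets, the $n$-stopped cluster is successful if and only if the weight is at least $n$. In either case it has finite range and finite duration.

We say that a mark *touches* a set $S$ if it belongs to a vertex of $S$ or to an edge with an endpoint in $S$. The next lemma describes what a stopped cluster reveals.

**Lemma 4.5.** *Condition on the $n$-stopped cluster $(I_x)_{x\in R}$ of an $(L,\varepsilon)$-system. The marks that do not touch $R$, and the marks of the edges $\{x,y\}$ with $x\in R$ and $y\notin R$, are all independent. The former have their original law. The latter have their original law conditioned on the system having no transmission on $\{x,y\}$ during $I_x$.*

*Proof.* For a finite set $S\ni0$ let $(I^S_x)_x$ be the $n$-stopped cluster that uses only the vertices of $S$ and the edges between them. Up to a null set, $R=S$ holds if and only if this cluster has range $S$ and no edge $\{x,y\}$ with $x\in S$, $y\notin S$ has a transmission of the system during $I^S_x$. In that case the two clusters coincide. The claim now follows from the independence of the marks. ∎

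## 5 A criterion for survival

We first show that a large cluster is likely to produce a larger one when the edges of the next scale are restored.

**Lemma 5.1.** *Let $L,m,K\ge1$ and $b\ge2$ be integers, $n\ge1$ and $\varepsilon\in(0,1]$. Let $\pi:=\mathbb P(W^{L,\varepsilon}\ge n)$, and let $r$ be the expected size of the range of the $n$-stopped cluster in the $(L,\varepsilon)$-system. If*

$$
c_1\varepsilon n(bL)^{-\alpha}\ge2m\qquad\text{and}\qquad m\pi\ge2K,
$$

*then*

$$
\mathbb P(W^{bL,\varepsilon}\ge Kn)\ge\pi\Big(1-\frac2m-\frac4{m\pi}-\frac{(r/\pi+mr)^2}{(bL)^d}\Big).
$$

*Proof.* Explore the $n$-stopped cluster $(I_x)_{x\in R_0}$ in the $(L,\varepsilon)$-system. From now on we condition on its success. Then $\sum_x\phi(|I_x|)=n$, and the conditional mean of $|R_0|$ is at most $r/\pi$.

*Step 1: long transmissions.* Let $\mathcal A:=\{z:L<\|z\|\le bL\}$, and note that $|\mathcal A|\ge(bL)^d$. For $x\in R_0$ put

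$$
\nu(x):=c_1\varepsilon(bL)^{-d-\alpha}\phi(|I_x|).
$$

Consider the pairs $(x,z)\in R_0\times\mathcal A$ with $x+z\notin R_0$. They correspond to distinct edges. By Lemma 4.5 and (4.1), given the cluster, the events $\{\mathcal T_{\{x,x+z\}}\cap I_x\ne\emptyset\}$ are independent and have probability at least $1-e^{-\nu(x)}$.

Using extra randomness, we can therefore construct a Poisson process on $R_0\times\mathcal A$ with intensity $\nu(x)$ at $(x,z)$ that has the following property. For each of its points $(x,z)$ with $x+z\notin R_0$, the set $\mathcal T_{\{x,x+z\}}\cap I_x$ is non-empty. This construction does not use the marks that do not touch $R_0$.

The number $N$ of points is Poisson with the deterministic mean $c_1\varepsilon(bL)^{-d-\alpha}|\mathcal A|\,n\ge2m$. So $N$ is independent of the cluster, and $\mathbb P(N<m)\le2/m$ by Chebyshev's inequality.

Condition also on $N\ge m$. Order the points at random and let $(x_1,z_1),\dots,(x_m,z_m)$ be the first $m$. The displacements $z_i$ are independent and uniform on $\mathcal A$, and they are independent of the cluster and of $x_1,\dots,x_m$. Put $y_i:=x_i+z_i$. If $y_i\notin R_0$, let $t_i$ be the first element of $\mathcal T_{\{x_i,y_i\}}\cap I_{x_i}$. Otherwise put $t_i:=0$.

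*Step 2: restarts.* For $i=1,\dots,m$ in turn, let $E_i:=R_0\cup\dots\cup R_{i-1}$. Form a new configuration by replacing all marks that touch $E_i$ with independent copies. In this configuration, run the $n$-stopped cluster of the $(L,\varepsilon)$-system from $(y_i,t_i)$, and let $R_i$ be its range.

We claim that, given Step 1 and the first $i-1$ restarts, the marks that do not touch $E_i$ are independent with their original law. For $i=1$ this is Lemma 4.5. If it holds for $i$, then the new configuration has the original law and is independent of everything revealed so far. Lemma 4.5, applied to the new configuration, then gives the claim for $i+1$.

By shift invariance, the restarted clusters shifted by $(-y_i,-t_i)$ are therefore independent copies of the $n$-stopped cluster. They are also independent of Step 1. Write $R_i':=R_i-y_i$.

*Step 3: estimates.* The number of successful restarts is binomial with parameters $m$ and $\pi$. Since $K\le m\pi/2$, it is less than $K$ with probability at most $4/(m\pi)$.

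Let $0\le i<j\le m$. We have $R_j=x_j+z_j+R'_j$, where $z_j$ is uniform on $\mathcal A$ and independent of $(R_i,x_j,R_j')$. At most $|R_i||R'_j|$ values of $z_j$ make $R_i$ and $R_j$ intersect. The sizes $|R_i|$ and $|R'_j|$ are independent, so

$$
\mathbb P(R_0,\dots,R_m\text{ are not pairwise disjoint})\le\sum_{i<j}\frac{\mathbb E|R_i|\;\mathbb E|R_j'|}{|\mathcal A|}\le\frac{(r/\pi+mr)^2}{(bL)^d}.
$$

Suppose that the ranges are pairwise disjoint. Then $y_i\notin R_0$, so $y_i$ is infected at time $t_i$ in the $(bL,\varepsilon)$-system. Moreover, the vertices of $R_i$ and the edges between them carry their true marks. So all restarted clusters are part of the cluster of the origin in the $(bL,\varepsilon)$-system, and their weights add up. If at least $K$ of them are successful, then $W^{bL,\varepsilon}\ge Kn$. Adding the three error probabilities completes the proof. ∎

Iterating the lemma gives the criterion.

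**Proposition 5.2.** *Let $\alpha<d/2$, $\eta\in(0,1/2]$ and $C_0\ge1$. There is a constant $A=A(\eta,C_0)$ with the following property. Suppose that $L$, $n$, $\varepsilon$ and $\pi:=\mathbb P(W^{L,\varepsilon}\ge n)$ satisfy*

1. *$\mathbb E[W\wedge k]\le C_0\pi k$ for all $k\ge n$,*
2. *$\varepsilon\pi n\ge AL^\alpha$,*
3. *$L^d\ge An^2$.*

*Then $\theta(\lambda)\ge(1-\eta)\pi$.*

*Proof.* Since $\alpha<d/2$, there are integers $b,K\ge2$ with $2b^\alpha\le K$ and $8K^2\le b^d$. Set

$$
u:=\max\{4K,40/\eta\},\qquad A:=\max\{4ub^\alpha/c_1,\ 64C_1^2C_0^2u^2/\eta\}.
$$

For $j\ge0$ let

$$
L_j:=b^jL,\qquad n_j:=K^jn,\qquad m_j:=\lceil u2^j/\pi\rceil,\qquad\pi_j:=\mathbb P(W^{L_j,\varepsilon}\ge n_j).
$$

We show by induction that

$$
\pi_{j+1}\ge\pi_j(1-\eta2^{-j-1}).\tag{5.1}
$$

If (5.1) holds for all indices below $j$, then $\pi_j\ge(1-\eta)\pi\ge\pi/2$. Hence $m_j\pi_j\ge u2^{j-1}\ge2K$. By condition 2 and $K\ge2b^\alpha$,

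$$
c_1\varepsilon n_j(bL_j)^{-\alpha}\ge c_1b^{-\alpha}2^j\,\varepsilon nL^{-\alpha}\ge4u2^j/\pi\ge2m_j .
$$

Thus Lemma 5.1 applies. Its first two error terms add up to at most $10/(u2^j)\le\eta2^{-j-2}$.

For the third term, Lemma 4.3 and condition 1 bound the expected range by $r_j\le C_1C_0\pi n_j$. Hence $r_j/\pi_j+m_jr_j\le4C_1C_0u2^jn_j$. By condition 3 and $8K^2\le b^d$, the third term is at most

$$
16C_1^2C_0^2u^2\Big(\frac{4K^2}{b^d}\Big)^j\frac{n^2}{L^d}\le\eta2^{-j-2}.
$$

This proves (5.1). It follows that $\mathbb P(W\ge n_j)\ge\pi_j\ge(1-\eta)\pi$ for all $j$, and Lemma 4.4 gives the claim. ∎

## 6 Continuity of the survival probability

By Lemma 4.2 it remains to prove left continuity. We use the following observation twice. An infection path uses finitely many transmissions, and almost surely all their labels are strictly less than $\lambda$. By monotone convergence, the weight at rate $\lambda'$ therefore increases almost surely to the weight at rate $\lambda$ as $\lambda'\uparrow\lambda$. This remains true when only a fixed set of edges is used. So the probability that such a weight is strictly larger than a given number is left continuous in $\lambda$.

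### 6.1 Removing the long edges

The next lemma holds for every $\alpha>0$.

**Lemma 6.1.** *For every $B>0$ we have $\liminf_{L\to\infty}\mathbb P(W^{L,1}>BL^\alpha)\ge\theta(\lambda)$.*

*Proof.* Let $L>L_0$ and $M>0$. Condition on the cluster $(I_x)_x$ of the $(L,1)$-system, and suppose that $M<W^{L,1}\le BL^\alpha$. The marks of the edges longer than $L$ are independent of this cluster.

By (4.2) and the subadditivity of $\phi$, the conditional probability that no such edge $\{x,y\}$ transmits during $I_x\cup I_y$ is at least

$$
\exp\Big(-C\sum_x\phi(|I_x|)\sum_{\|z\|>L}\|z\|^{-d-\alpha}\Big)\ge e^{-C'B}.
$$

On that event $W=W^{L,1}$. Consequently,

$$
\mathbb P(M<W^{L,1}\le BL^\alpha)\le e^{C'B}\,\mathbb P(M<W<\infty).
$$

As $L\to\infty$ we have $W^{L,1}\uparrow W$, so $\mathbb P(W^{L,1}>M)\to\mathbb P(W>M)\ge\theta(\lambda)$. The lower limit in the statement is thus at least $\theta(\lambda)-e^{C'B}\,\mathbb P(M<W<\infty)$. Let $M\to\infty$. ∎

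*Proof of Theorem 2.1 for $\alpha<d/2$.* Left continuity at $\lambda$ is clear if $\theta(\lambda)=0$. Let $\theta(\lambda)>0$ and $\eta\in(0,1/2]$, and put $\pi_*:=(1-\eta)\theta(\lambda)$. Take $A=A(\eta,1/\pi_*)$ from Proposition 5.2, for infection rates in $[\lambda/2,\lambda]$.

Set $n:=AL^\alpha/\pi_*$. By Lemma 6.1 and $2\alpha<d$, we can choose $L$ so large that $n\ge1$, $L^d\ge An^2$ and $\mathbb P_\lambda(W^{L,1}>n)>\pi_*$. For all $\lambda'<\lambda$ close to $\lambda$ we then have

$$
\pi:=\mathbb P_{\lambda'}(W^{L,1}\ge n)\ge\pi_* .
$$

The three conditions of Proposition 5.2 hold at $\lambda'$ with $\varepsilon=1$. The first one does because $C_0\pi\ge1$. Hence $\theta(\lambda')\ge(1-\eta)^2\theta(\lambda)$. Since $\eta$ was arbitrary, $\theta$ is left continuous at $\lambda$. Finally, $\theta$ vanishes on $(0,\lambda_c)$, so $\theta(\lambda_c)=0$. ∎

### 6.2 The one-dimensional case

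The remaining exponents in Theorem 2.1 occur only for $d=1$. In this subsection let $d=1$ and $\alpha<1$. For an integer $\ell\ge1$ we write $W_\ell$ for the weight of the cluster that uses only the vertices of $[-\ell,\ell]$ and the edges between them.

**Lemma 6.2.** *Let $\theta:=\theta(\lambda)>0$. For all $M>0$ and $\eta\in(0,1)$ there is an $\ell$ such that $\mathbb P(W_\ell>M\ell^\alpha)>(1-\eta)\theta$.*

*Proof.* Let $B\ge1$ and $n:=BL^\alpha$, and consider the $n$-stopped cluster in the $(L,1)$-system. Let $D:=\sum_z|z|N_z$ be the total length of the edges that cause first infections. These edges form a spanning tree of the range, so the range is contained in $[-D,D]$. By Lemma 4.3,

$$
\mathbb E[D]\le Cn\sum_{k=1}^Lk^{-\alpha}\le C'BL ,
$$

where we may take $C'\ge1$. Put $\ell:=\lceil2C'BL/(\eta\theta)\rceil$. Then $\mathbb P(D>\ell)\le\eta\theta/2$ and

$$
n\ell^{-\alpha}\ge B^{1-\alpha}\big(\eta\theta/(4C')\big)^\alpha .
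$$

Since $\alpha<1$, we can fix $B$ so that the right side exceeds $M$. By Lemma 6.1, for large $L$ the stopped cluster is successful with probability greater than $(1-\eta/2)\theta$. If it is successful and $D\le\ell$, then $W_\ell\ge n>M\ell^\alpha$. ∎

**Proposition 6.3.** *Let $\pi_*\in(0,1)$ and $\eta\in(0,1/2]$. There is an $M$, depending only on $\pi_*,\eta,\alpha$ and $c_1$, with the following property. If $\pi:=\mathbb P(W_\ell\ge M\ell^\alpha)\ge\pi_*$ for some $\ell$, then $\theta(\lambda)\ge(1-\eta)\pi$.*

*Proof.* Put $q:=\pi_*/2$. We first prove one renormalization step. Let $b\ge1$ be an integer, and suppose that $\mathbb P(W_\ell\ge n)\ge q$ and $n\ell^{-\alpha}\ge49b^2/c_1$. We claim that

$$
\mathbb P\big(W_{7b\ell}\ge qbn/4\big)\ge\mathbb P(W_\ell\ge n)\Big(1-\frac8{qb}\Big).\tag{6.1}
$$

Condition on the cluster $(I_x)_x$ in $[-\ell,\ell]$, and assume that its weight is at least $n$. For $1\le i\le b$ let $Q_i:=[5\ell i-\ell,5\ell i+\ell]\cap\mathbb Z$. Call $Q_i$ *hit* if an edge $\{x,y\}$ with $|x|\le\ell$ and $y\in Q_i$ transmits during $I_x$.

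These edges have length at most $7b\ell$, and different values of $i$ involve different edges. By (4.1) with $\varepsilon=1$, the intervals are hit independently, each with probability at least

$$
1-\exp\big(-c_1n\ell(7b\ell)^{-1-\alpha}\big)\ge1/2 .
$$

If $Q_i$ is hit, let $(y_i,t_i)$ be the point at which this first happens. From this point run the cluster that is restricted to $[y_i-\ell,y_i+\ell]$. It uses only marks inside $[5\ell i-2\ell,5\ell i+2\ell]$. These intervals are disjoint from each other and from $[-\ell,\ell]$, and they lie in $[-7b\ell,7b\ell]$.

Given the hits, the new clusters are therefore independent, and each has weight at least $n$ with probability at least $q$. The number of those that do dominates a binomial variable with parameters $b$ and $q/2$. By Chebyshev's inequality it is less than $qb/4$ with probability at most $8/(qb)$. This proves (6.1).

Now choose an integer $b_0$ with $qb_0^{1-\alpha}\ge112$ and $16/(qb_0)\le\eta$, and let $M:=49b_0^2/c_1$. Starting from $\ell_0:=\ell$ and $n_0:=M\ell^\alpha$, define

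$$
b_j:=2^jb_0,\qquad\ell_{j+1}:=7b_j\ell_j,\qquad n_{j+1}:=qb_jn_j/4 .
$$

In each step the ratio $n_j\ell_j^{-\alpha}$ is multiplied by at least $qb_j^{1-\alpha}/28\ge4$. So it is at least $49b_j^2/c_1$ for every $j$. Since $\sum_j8/(qb_j)\le\eta$, induction with (6.1) gives $\mathbb P(W_{\ell_j}\ge n_j)\ge(1-\eta)\pi\ge q$ for all $j$. As $n_j\to\infty$, Lemma 4.4 completes the proof. ∎

*Proof of Theorem 2.1 for $d=1$.* Let $\theta(\lambda)>0$, $\eta\in(0,1/2]$ and $\pi_*:=(1-\eta)\theta(\lambda)$. Take $M$ from Proposition 6.3, for infection rates in $[\lambda/2,\lambda]$. By Lemma 6.2 there is an $\ell$ with $\mathbb P_\lambda(W_\ell>M\ell^\alpha)>\pi_*$. The same inequality holds at all $\lambda'<\lambda$ close to $\lambda$. Hence $\theta(\lambda')\ge(1-\eta)^2\theta(\lambda)$, and we conclude as before. ∎

**Remark 6.4.** Under (K) we can take $c_1=a_-$ for all $\lambda\ge1$, and $\mathbb P_\lambda(W_1\ge M)\to1$ as $\lambda\to\infty$ for every fixed $M$. So Proposition 6.3 also shows that $\lambda_c<\infty$.

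*Proof of Corollary 2.2.* By Theorem 2.1 and translation invariance, for almost every environment the process started from any single vertex dies out. The process started from a finite set is the union of finitely many such processes.

Time reversal preserves the law of the recoveries and transmissions in a fixed environment. So the probability that $x$ is infected at time $t$, starting from $\mathbb Z^d$, equals the probability that the process started from $x$ is alive at time $t$. This tends to zero. ∎

## 7 Power law bounds at criticality

For a quantitative result we weaken the long edges only slightly, and we measure the effect by relative entropy $H(\cdot\mid\cdot)$. For probability measures $P,Q$ and an event $F$,

$$
\big(\sqrt{P(F)}-\sqrt{Q(F)}\big)^2\le\int\big(\sqrt{dP}-\sqrt{dQ}\big)^2\le H(P\mid Q).
$$

It follows that

$$
\max\{P(F),Q(F)\}\le2\min\{P(F),Q(F)\}+2H(P\mid Q).\tag{7.1}
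$$

Assume (K) and fix the environment. Consider two versions of the process with the same recovery rates, in which a healthy vertex $y$ is infected at rate $g_y(\xi)$ and $g'_y(\xi)$, respectively. Let $P$ and $Q$ be the laws of the corresponding $n$-stopped clusters, and let $\sigma$ be the time at which the cluster is stopped or dies out. Girsanov's formula for jump processes, see [8, Chapter VI], together with the inequality $g\log(g/g')-g+g'\le(g-g')^2/g'$, gives

$$
H(P\mid Q)\le E_P\int_0^\sigma\sum_{y\notin\xi_t}\frac{\big(g_y(\xi_t)-g_y'(\xi_t)\big)^2}{g'_y(\xi_t)}\,dt .\tag{7.2}
$$

Note also that $\int_0^\sigma|\xi_t|\,dt=W\wedge n$ under (K).

**Lemma 7.1.** *There is a constant $C_2$ such that for all $L>L_0$, $\varepsilon\le1/2$ and $n\ge1$,*

$$
\mathbb P(W\ge n)\le2\,\mathbb P(W^{L,\varepsilon}\ge n)+C_2\,\varepsilon^2L^{-\alpha}\,\mathbb E[W\wedge n].
$$

*Proof.* Assume (K) and fix the environment. Let $h_y$ be the rate at which $y$ is infected through edges longer than $L$ in the full system. Comparing the full system with the $(L,\varepsilon)$-system, we have $g_y-g'_y=\varepsilon h_y$ and $g'_y\ge h_y/2$. So the sum in (7.2) is at most

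$$
2\varepsilon^2\sum_yh_y\le C\varepsilon^2L^{-\alpha}|\xi_t| .
$$

Apply (7.1) to the event that the stopped cluster is successful, and average over the environment.

Now assume (P). Equip every edge with a Poisson clock of rate $\lambda$, which is used if the edge is open. Fix these clocks and the recoveries. The two systems then differ only in that an edge longer than $L$ is open with probability $p_e$ in one and $p'_e=(1-\varepsilon)p_e$ in the other. The relative entropy of these two Bernoulli laws is at most

$$
\frac{(p_e-p_e')^2}{p'_e(1-p'_e)}\le4\varepsilon^2p_e .
$$

Whenever a vertex is infected for the first time, reveal the states of all its edges not yet revealed. The $n$-stopped cluster is determined after $|R|$ such steps. Each step contributes at most $C\varepsilon^2L^{-\alpha}$ to the relative entropy. By the chain rule, the relative entropy of the whole exploration is at most $C\varepsilon^2L^{-\alpha}$ times the expected number of steps in the full system. Apply (7.1), average over the clocks and recoveries, and use Lemma 4.3. ∎

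*Proof of Theorem 2.3.* We work at $\lambda=\lambda_c$, where $\theta(\lambda_c)=0$ by Theorem 2.1. Let $f(k):=\mathbb P(W\ge k)$. We first show that

$$
f(k)\le Ck^{-\kappa}\qquad\text{for all }k>0 .\tag{7.3}
$$

Suppose not. The function $k^\kappa f(k)$ is bounded on bounded sets. So there is a sequence of values $n\to\infty$ along which $n^\kappa f(n)\to\infty$ and

$$
k^\kappa f(k)\le2n^\kappa f(n)\qquad\text{for all }0<k\le n .
$$

Integrating this bound and using $\kappa<1/2$ gives $\mathbb E[W\wedge n]\le4nf(n)$. Since $f$ is non-increasing, we obtain

$$
\mathbb E[W\wedge k]\le4kf(n)\qquad\text{for all }k\ge n .\tag{7.4}
$$

Let $A=A(1/2,16)$ be as in Proposition 5.2, and choose

$$
L:=\lceil(An^2)^{1/d}\rceil,\qquad\varepsilon:=\Big(\frac{L^\alpha}{8C_2n}\Big)^{1/2}.
$$

Then $L^\alpha/n$ is of order $n^{-2\kappa}$. In particular $L>L_0$ and $\varepsilon\le1/2$ for large $n$. Lemma 7.1 and (7.4) give

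$$
\pi:=\mathbb P(W^{L,\varepsilon}\ge n)\ge f(n)/4 .
$$

By (7.4), condition 1 of Proposition 5.2 holds with $C_0=16$. Condition 3 holds by the choice of $L$. Condition 2 holds for large $n$ in our sequence, because

$$
\varepsilon\pi nL^{-\alpha}=\pi\Big(\frac{n}{8C_2L^\alpha}\Big)^{1/2}\ge c\,n^\kappa f(n)\to\infty .
$$

Hence $\theta(\lambda_c)\ge\pi/2>0$, a contradiction. This proves (7.3), and with it $\mathbb E[W\wedge n]\le Cn^{1-\kappa}$.

On $\{W<n\}$ the set $\mathcal R$ is the range $R$ of the $n$-stopped cluster. Markov's inequality and Lemma 4.3 therefore give

$$
\mathbb P(|\mathcal R|\ge n)\le f(n)+\mathbb E|R|/n\le Cn^{-\kappa}.
$$

Finally assume (K). If $\xi_t\ne\emptyset$, then $W\ge t$, so the bound on the survival time follows from (7.3).

For the last bound it suffices to consider $\lambda=\lambda_c+h$ with $0<h\le1$. Fix the environment, and let $P$ and $Q$ be the laws of the $n$-stopped clusters at rates $\lambda_c$ and $\lambda$. The sum in (7.2) is at most $Ch^2|\xi_t|$. By (7.1), after averaging over the environment,

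$$
\theta(\lambda)\le\mathbb P_\lambda(W\ge n)\le2f(n)+Ch^2\,\mathbb E_{\lambda_c}[W\wedge n]\le Cn^{-\kappa}(1+h^2n).
$$

The choice $n=h^{-2}$ yields $\theta(\lambda)\le Ch^{2\kappa}$. ∎
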